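\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,enumerate,times}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\lex}{\mathsf{lex}}
\newcommand{\pref}{\mathsf{pref}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Shuf}{\mathsf{Shuf}}
\newcommand{\omegaop}{\overline{\omega}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Isomorphism of regular words in quadratic time,\\
and the cost of nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lohrey and Mathissen proved that isomorphism of regular words given by DFAs
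is decidable in polynomial time. For lexicographic orders given by NFAs they
left a gap between $\PSPACE$ and $\EXPTIME$. Both results are improved. A
deterministic algorithm is presented that classifies all states of a DFA of
size $n$ by the isomorphism types of their regular words in time $O(n^2)$.
It extends recompression from finite words to words built with infinite
powers and dense shuffles. For NFAs the problem is shown to be
$\EXPTIME$-complete, even if the automata are unambiguous and the alphabet is
binary. Isomorphism of regular trees is $\EXPTIME$-complete for unambiguous
automata as well.
\end{abstract}

\section{Introduction}

A finite automaton describes two natural infinite structures: its language
under the lexicographic order is a {\em regular linear order}, and its
language under the prefix order is a {\em regular tree}. If the final states
of a deterministic automaton carry labels, the linear order becomes a labelled
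one, called a {\em regular word}. These structures lie close to the border
of decidability for isomorphism, which is undecidable for automatic linear
orders \cite{KLL} and for scattered tree-automatic ones \cite{Kuske}.

Regular words go back to Courcelle \cite{Cou}. Heilbrunner \cite{Heil} showed
that they are generated from letters by concatenation, $\omega$-power,
$\omegaop$-power and dense shuffle. Thomas \cite{Tho} proved their
isomorphism problem decidable. Bloom and \'Esik \cite{BE} solved it in
polynomial time for expressions over Heilbrunner's operations, which may be
exponentially larger than automata, and \'Esik \cite{Esik} did so for DFAs
that describe ordinals. The closest work to ours is that of Lohrey and
Mathissen \cite{LM}, who obtained a polynomial time algorithm for arbitrary
DFAs. It performs up to linearly many condensation rounds, each of which calls
equality tests and pattern matching on compressed strings. The degree of the
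resulting polynomial is not worked out there.

Our first result is an algorithm with running time $O(n^2)$, see
Section~\ref{sec:upper}. Within this time it compares all pairs of states at
once, and it also accepts expressions with shared subexpressions as input.
The problem contains the equality problem for straight-line programs, that is,
for grammars generating a single finite word. For this special case
Plandowski \cite{Pla} gave an $O(n^4)$ algorithm. Je\.z \cite{Jez} achieved
$O(n \log N)$, where $N \le 2^{O(n)}$ is the length of the word and is assumed
to fit into a constant number of machine words. In terms of $n$ this is
quadratic, and we know of no subquadratic deterministic algorithm for the
special case. Our bound needs only machine words of $O(\log n)$ bits.

The algorithm builds on Je\.z's {\em recompression} \cite{Jez,Jez2}, which has
a precursor in \cite{MSU}. From there we take the compression of pairs and of
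runs, the idea of moving boundary letters out of variables, and the greedy
choice of the pairs. We add the compression of infinite runs and of shuffles,
a uniform way of carrying out all compressions below the infinite operations,
and a schedule that removes each variable in a constant number of steps per
argument of its rule. The block theory of \cite{BE} is not needed.

The second part of the paper concerns nondeterministic automata. In \cite{LM},
isomorphism of lexicographic orders given by NFAs is shown to be
$\PSPACE$-hard and in $\EXPTIME$, and its exact complexity is posed as an open
problem. To our knowledge it has remained open. We prove in
Section~\ref{sec:lower} that it is $\EXPTIME$-complete. Hardness holds for
disjoint unions of DFAs, and hence for unambiguous automata, although language
equivalence for these is decidable in polynomial time \cite{SH}. The proof uses
the equality gadgets of \cite{JKMT} and the coding of sets by shuffles from
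\cite{KLL,LM}. The main new point is that a single DFA which notices an error
in a computation can make everything below that error dense. All erroneous
computations then contribute the same order type. In Section~\ref{sec:trees}
the same idea extends the $\EXPTIME$-completeness theorem of \cite{LM} for
regular trees from NFAs to unambiguous automata.

\section{Preliminaries}

\subsection{Complexity theory and finite automata}

Running times refer to a deterministic RAM with machine words of $O(\log n)$
bits. Hardness refers to logspace reductions. We use that $\EXPTIME$ equals
alternating polynomial space \cite{CKS}.

Input alphabets are linearly ordered, and DFAs may be partial. The prefix order
is denoted by $\le_\pref$. The lexicographic order, in which a word precedes
its proper extensions, is denoted by $\le_\lex$. The {\em size} of an automaton
is the number of its states and transitions. An NFA is {\em unambiguous} if no
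word has two accepting runs. A {\em disjoint union of DFAs} is a list of DFAs
with pairwise disjoint languages. By adding a fresh initial state one turns it
into an unambiguous NFA for the union.

\subsection{Generalized words}

A {\em generalized word}, briefly a {\em word}, is a countable linear order
whose points are labelled by letters. An {\em interval} is a convex set of
points, viewed as a word. We write $\mathbf{k}$, $\omega$, $\omegaop$, $\zeta$
and $\eta$ for the order types of a $k$-element chain, the natural numbers, the
negative integers, the integers and the rationals. The word $u^\tau$ consists
of copies of $u$ arranged in order type $\tau$.

Let $\Gamma$ be a finite nonempty alphabet. Up to isomorphism there is exactly
one nonempty word over $\Gamma$ without endpoints in which every letter of
$\Gamma$ occurs between any two points \cite[Chapter~7]{Ros}. It is denoted by
$\Gamma^\eta$. The {\em shuffle} $[u_1,\dots,u_k]^\eta$ arises from
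$\{1,\dots,k\}^\eta$ by replacing each point labelled $i$ with a copy of $u_i$.
We call these copies its {\em components}. By uniqueness, a shuffle depends
only on the set of isomorphism types of its nonempty arguments. If there are
none, the shuffle is empty.

In a {\em partitioned DFA} $\mcA$, each final state carries a label. For a
state $q$, the word $w(\mcA,q)$ is the language accepted from $q$, ordered by
$\le_\lex$, with each element labelled by the label of the state it leads to.

\subsection{Succinct expressions and systems}

A {\em succinct expression} is a dag whose sinks are letters and whose inner
nodes are concatenations, $\omega$-powers, $\omegaop$-powers or shuffles. Its
size is the number of nodes and edges.

We work with the following variant. A {\em system} consists of a list of
variables, one rule for each variable, and a list of {\em roots}. A rule has
one of the forms
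$$
X \to \alpha, \qquad X \to \alpha^\omega, \qquad X \to \alpha^{\omegaop},
\qquad X \to [\alpha_1,\dots,\alpha_k]^\eta .
$$
The $\alpha$, the $\alpha_i$ and the roots are the {\em strings} of the system.
Each string is a nonempty finite sequence of letters and variables with at most
two occurrences of variables. The rule for $X$ contains only variables listed
before $X$. Thus each variable and each string has a nonempty word
$\val(\cdot)$ as its value. The {\em length} of a system is the total length of
its strings. By splitting long concatenations, a succinct expression of size
$n$ becomes a system with $O(n)$ strings of length at most two.

\section{Isomorphism problem for regular words}

\subsection{Upper bounds} \label{sec:upper}

\begin{theorem} \label{thm:main}
The following problem can be solved in time $O(n^2)$:

\medskip\noindent
INPUT: A partitioned DFA $\mcA$ of size $n$.

\noindent
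OUTPUT: The equivalence relation
$\{(p,q) \mid w(\mcA,p) \cong w(\mcA,q)\}$ on its states.

\medskip\noindent
The same holds for the nodes of a succinct expression of size $n$.
\end{theorem}
Two automata are compared by placing them side by side. The proof occupies
Sections~\ref{sec:pieces}--\ref{sec:alg}. Section~\ref{sec:pieces} defines
three ways of compressing a word, all of which preserve and reflect
isomorphism. Section~\ref{sec:heil} translates a DFA into a system of linear
length. Section~\ref{sec:step} shows how to apply a compression to a system,
and Section~\ref{sec:alg} chooses $O(n)$ compressions after which no variable
is left.

\subsection{Pieces and their combinatorics} \label{sec:pieces}

A {\em scheme} is one of the following sets of words:
\begin{itemize}
\item $\Pair(L,R) = \{ab \mid a \in L,\ b \in R\}$, for disjoint sets $L,R$ of
letters;
\item $\Run = \{a^\tau \mid a \text{ a letter},\
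\tau \in \{1,2,3,\dots\} \cup \{\omega,\omegaop,\zeta\}\}$;
\item $\Shuf(\Gamma) = \{S\}$, where $S = \Gamma^\eta$.
\end{itemize}
Fix a scheme. A {\em piece} is a single letter or a member of the scheme.

\begin{lemma} \label{lem:pieces}
\begin{enumerate}[(a)]
\item For each point $x$ of a word, the union of all intervals that contain $x$
and are pieces is a piece.
\item Each nonempty interval of a piece is a concatenation of at most three
pieces.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Pair(L,R)$, a point lies in at most one pair because
$L \cap R = \emptyset$, and (b) is clear. For $\Run$, the union in (a) has one
label and only finitely many points between any two of its points. So it is a
run, and so is every nonempty interval of a run. For $\Shuf(\Gamma)$, the union
is either $\{x\}$, or it is a word over $\Gamma$ without endpoints in which all
letters occur between any two points. In the latter case it is isomorphic to
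$S$. The nonempty intervals of $S$ have the forms
\begin{equation} \label{eq:intervals}
a, \quad S, \quad aS, \quad Sb, \quad aSb \qquad (a,b \in \Gamma).
\end{equation}
This proves (b) for the last scheme.
\qed
\end{proof}
By (a), the maximal intervals of $u$ that are pieces partition $u$. We call
them the {\em classes} of $u$. Let $\cmp(u)$ be the word of all classes, each
labelled by its isomorphism type. Thus pieces serve as the letters of
$\cmp(u)$. An isomorphism maps classes to isomorphic classes, and $u$ is
recovered from $\cmp(u)$ by substitution. Hence
\begin{equation} \label{eq:invariant}
u \cong v \iff \cmp(u) \cong \cmp(v).
\end{equation}
We will often use the following immediate fact: if an interval $v$ of $u$ is a
union of classes of $u$, then these are exactly the classes of $v$.

The {\em merge rules} of a scheme act on sequences of pieces:
\begin{itemize}
\item for $\Pair(L,R)$: $(a,b) \to ab$ if $a \in L$ and $b \in R$;
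\item for $\Run$: $(a^\sigma,a^\tau) \to a^{\sigma+\tau}$ if $\sigma$ has a
last and $\tau$ has a first point;
\item for $\Shuf(\Gamma)$: $(S,S) \to S$, and $(S,a,S) \to S$ if
$a \in \Gamma$.
\end{itemize}
They do not change the product of the sequence up to isomorphism.

\begin{lemma} \label{lem:merge}
If no merge rule applies to a finite or $\omega$-indexed sequence of pieces,
then its members are the classes of its product.
\end{lemma}

\begin{proof}
Otherwise some class $K$ meets two members. For $\Pair$ and $\Run$, the class
$K$ then contains the last point of one member and the first point of the next,
and a rule applies to these two members. For $\Shuf(\Gamma)$ we have
$K \cong S$. Suppose $K$ contains a member that is a single letter $a$. Then
$a \in \Gamma$. Since $K$ is dense and has no endpoints, both neighbours of
this member exist and equal $S$. If $K$ contains no such member, it meets two
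consecutive members $S$. In both cases a rule applies.
\qed
\end{proof}
For a finite sequence $\pi$ of pieces, let $\red(\pi)$ be the result of
merging as long as possible. It is the sequence of classes of the product, and
one pass with a stack computes it.

Call a class of $u$ {\em safe} in $u$ if it is a class of $vuv'$ for all words
$v,v'$. It is then also safe in every word $vuv'$.

\begin{lemma} \label{lem:safe}
Let $K$ be a class of $u$. Suppose that on each side of $K$ there are three
classes of $u$ or a safe class of $u$. Then $K$ is safe.
\end{lemma}

\begin{proof}
Suppose that $K$ is properly contained in a class $K'$ of $vuv'$. By maximality
of $K$, the class $K'$ is not contained in $u$. Say it meets $v$. Then it
contains all classes of $u$ to the left of $K$, so none of them is safe. By
Lemma~\ref{lem:pieces}(b), $K' \cap u$ is a union of at most three pieces, and
each of them lies inside a class of $u$. So there are at most two classes to
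the left of $K$, a contradiction.
\qed
\end{proof}

\subsection{Heilbrunner's algorithm with linear output} \label{sec:heil}

Formula \eqref{eq:heil} below is Heilbrunner's \cite{Heil}, and it is also the
starting point of \cite{LM}. We include its proof and observe that sharing
makes the output linear.

\begin{lemma} \label{lem:heil}
From a partitioned DFA $\mcA$ of size $n$ one can compute in time
$O(n \log n)$ a succinct expression of size $O(n)$ that has a node with value
$w(\mcA,q)$ for each state $q$ with nonempty language.
\end{lemma}

\begin{proof}
Delete the states with empty language. Let $\out(q)$ consist of the label of
$q$, if $q$ is final, followed by the targets of the transitions of $q$ in the
order of their input letters. Let each state $p$ stand for $w(\mcA,p)$. Then
$w(\mcA,q)$ is the concatenation of $\out(q)$. We treat the strongly connected
components $C$ from the bottom up. If $C$ has no internal transition, this
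concatenation is the required node.

Otherwise every $\out(q)$ with $q \in C$ contains a state of $C$. Let $f(q)$
and $g(q)$ be the first and the last one. Let $x_q$ be the part of $\out(q)$
before the first, and $y_q$ the part after the last. Put
$$
\ell_q = x_q\, x_{f(q)}\, x_{f^2(q)} \cdots, \qquad
r_q = \cdots y_{g^2(q)}\, y_{g(q)}\, y_q .
$$
Let $T$ list the words $r_s z \ell_t$ for all factors $szt$ of the sequences
$\out(p)$, $p \in C$, where $s,t \in C$ and $z$ has no state of $C$. We claim
that
\begin{equation} \label{eq:heil}
w(\mcA,q) \cong \ell_q\, [T]^\eta\, r_q \qquad (q \in C).
\end{equation}
Starting from $q$, expand every state $p \in C$ into children $\out(p)$,
forever. The leaves of this tree, read from left to right, spell $w(\mcA,q)$.
Call two consecutive children $s,t \in C$ of a node a {\em gap}. A leaf in the
$x$-part of a node belongs to $\ell_t$, where $t$ is the highest ancestor from
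which this node is reached by always taking the first child in $C$. This
ancestor is the root or the right member of a gap. The $y$-parts are symmetric.
So the leaves spell $\ell_q$, then one interval $r_s z\ell_t$ for each gap, and
then $r_q$. The subtree of a node from $C$ contains gaps of all kinds listed in
$T$, since $C$ is strongly connected. Such a subtree lies before and after each
gap, and between any two gaps. This proves \eqref{eq:heil}.

On each cycle of $f$ choose one state $q$, and define $\ell_q$ as the
$\omega$-power of the product of the $x$-parts along the cycle. For all other
states use $\ell_q = x_q\ell_{f(q)}$. These definitions are acyclic. Treat the
$r_q$ symmetrically, and create one node $[T]^\eta$ for all of $C$. The size is
linear in the total length of the $\out(p)$, $p \in C$. Finally, delete nodes
with empty value from the bottom up.
\qed
\end{proof}

\subsection{Compressing a system} \label{sec:step}

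Fix a scheme and a system. We describe a {\em step}, which builds a new system
whose letters are pieces. For each variable $X$, in order, we compute finite
sequences $p_X,s_X$ of pieces and either a rule for a new variable $X'$ or the
decision that $X$ {\em vanishes}. In the latter case $X'$ is read as the empty
sequence. The invariant is:
\begin{enumerate}[(I)]
\item $\cmp(\val(X)) \cong p_X\,\val(X')\,s_X$, all classes in the middle part
are safe in $\val(X)$, and $|p_X|+|s_X| \le \kappa$ for an absolute constant
$\kappa$.
\end{enumerate}
Let $\alpha$ be a string whose variables have been treated. Replace each
variable $Y$ by $p_Y Y' s_Y$ and apply $\red$ to each maximal variable-free
factor. Call the result $\bar\alpha$. The classes coming from primed variables
are safe, so they are classes of $\val(\alpha)$. Lemma~\ref{lem:merge}
determines the classes between them. Therefore
\begin{equation} \label{eq:bar}
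\val(\bar\alpha) \cong \cmp(\val(\alpha)).
\end{equation}
Factor $\bar\alpha = p\gamma s$ as follows: $p$ is the longest variable-free
prefix of length at most three, and $s$ is the longest variable-free suffix of
length at most three of the rest. By Lemma~\ref{lem:safe}, all classes in
$\val(\gamma)$ are safe in $\val(\alpha)$. We distinguish the forms of the rule
for $X$.

\medskip\noindent
{\em Case 1.} $X \to \alpha$. Put $p_X = p$, $s_X = s$ and $X' \to \gamma$. If
$\gamma$ is empty, $X$ vanishes.

\medskip\noindent
{\em Case 2.} $X \to \alpha^\omega$. Here $s_X$ will be empty.

\medskip\noindent
{\em Case 2a.} $\gamma$ is nonempty. In every copy of $\val(\alpha)$, the
classes from $\gamma$ are safe. Hence $\cmp(\val(X))$ is the value of
$p\,(\gamma\,\red(sp))^\omega$. The classes from $\red(sp)$ lie between safe
classes, so they are safe too. Put $p_X = p$ and
$X' \to (\gamma\,\red(sp))^\omega$.

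\medskip\noindent
{\em Case 2b.} $\gamma$ is empty, so $\bar\alpha$ is a sequence of at most six
pieces. We maintain sequences $\pi,\delta$ of pieces such that $\val(X)$ is the
product of $\pi\delta^\omega$. Initially $\pi$ is empty and
$\delta = \bar\alpha$. A {\em rotation} moves the first member of $\delta$ to
the end of $\delta$ and appends a copy of it to $\pi$. As long as $\delta\delta$
contains the left side of a merge rule with at most $|\delta|$ members, rotate
until this left side lies inside $\delta$, and merge. There are at most five
merges, so $\pi$ has bounded length.

Suppose that a merge rule still applies to $\delta^\omega$. Its left side is
then longer than $\delta$. So either the scheme is $\Run$ and $\delta = (a^k)$
with $k$ finite, or the scheme is $\Shuf(\Gamma)$ and $\delta$ is $(S)$,
$(S,a)$ or $(a,S)$ with $a \in \Gamma$. The product of $\delta^\omega$ is
$a^\omega$, $S$, $S$ or $aS$, respectively. Append these one or two pieces to
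$\pi$, put $p_X = \red(\pi)$, and let $X$ vanish.

Otherwise the members of $\delta^\omega$ are the classes of its product by
Lemma~\ref{lem:merge}. All but the first three are safe by
Lemma~\ref{lem:safe}. Rotate three more times, and put $p_X = \red(\pi)$ and
$X' \to \delta^\omega$.

\medskip\noindent
{\em Case 3.} $X \to \alpha^{\omegaop}$. This is the mirror image of Case~2.

\medskip\noindent
{\em Case 4.} $X \to [\alpha_1,\dots,\alpha_k]^\eta$. Let $w = \val(X)$. If a
class of $w$ meets two components, it contains the components strictly between
them, which form a copy of $w$. Since $w$ has a dense suborder and no
endpoints, this is only possible if the scheme is $\Shuf(\Gamma)$ and
$w \cong S$.

For this scheme, $w \cong S$ holds if and only if
\begin{enumerate}[(i)]
\item every $\bar\alpha_i$ is variable-free and has one of the forms
\eqref{eq:intervals}, and
\item the piece $S$ occurs in some $\bar\alpha_i$, or every letter of $\Gamma$
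does.
\end{enumerate}
Indeed, (i) and (ii) imply that $w$ is a word over $\Gamma$ in which every
letter occurs between any two points. Conversely, let $w \cong S$. Then (each
copy of) $\val(\alpha_i)$ is an interval of $S$, so
$S\,\val(\alpha_i)\,S \cong S$ and $\val(\alpha_i)$ has no safe class. Thus
$\bar\alpha_i$ contains no variable, and (i) follows. Condition (ii) holds
because all letters of $\Gamma$ occur in $w$.

If the scheme is $\Shuf(\Gamma)$ and the test succeeds, put $p_X = S$, leave
$s_X$ empty, and let $X$ vanish. Otherwise each component is a union of
classes, and all classes are safe by Lemma~\ref{lem:safe}. Leave $p_X$ and
$s_X$ empty and put $X' \to [\bar\alpha_1,\dots,\bar\alpha_k]^\eta$.

\medskip\noindent
In each case (I) holds. Finally, replace every root $\rho$ by $\bar\rho$, and
rename the pieces occurring in the new system injectively by consecutive
integers. This completes the step. By \eqref{eq:invariant} and \eqref{eq:bar},
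{\em two roots have isomorphic values after the step if and only if they had
isomorphic values before}.

Each string $\alpha$ either disappears with its variable or has one successor
in the new system. We identify the string with its successor, and give it
length $0$ once it has disappeared. The successor is no longer than
$\bar\alpha$, it has no more occurrences of variables than $\alpha$, and no
merge rule applies to it. In particular, a string grows by at most $2\kappa$,
and a variable-free string does not grow.

\begin{lemma} \label{lem:time}
Consider a system of length $O(n)$ whose letters are integers of size $O(n)$.
A step in which $e$ variables vanish takes time $O(n(1+e))$.
\end{lemma}

\begin{proof}
With $L$, $R$ or $\Gamma$ stored as bit vectors, the step performs $O(n)$
operations on pieces. For $\Pair$ and $\Shuf$, a piece fits into $O(1)$ machine
words. For $\Run$, a piece is a letter with an exponent. We show that all finite
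exponents have $O(e+\log n)$ bits. The lemma follows, since the final renaming
can be done by radix sort.

Let $\mu(X)$ be the largest finite exponent in $p_Xs_X$, or $0$ if there is
none. Every finite exponent formed while treating a string is
$O(n+\max_Y\mu(Y))$, where $Y$ ranges over the variables of that string. If $X$
vanishes, then so do all variables in its rule. By induction there is a bound
$E = n\cdot 2^{O(e)}$ on $\mu(X)$ for all vanishing $X$.

Now let $X$ survive. In Case~4 we have $\mu(X)=0$. In Case~2b all variables in
the rule vanish, so $\mu(X) = O(n+E)$. In Cases~1 and~2a, a member of $p$ or $s$
does not lie between two primed variables of $\bar\alpha$. Moreover, two
different classes of some $\val(Y)$ are never merged into one run. So this
member absorbs at most one piece that comes from a surviving variable. Hence
$\mu(X) \le \max_Y \mu(Y) + O(n+E)$, with $Y$ ranging over the earlier
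variables. Case~3 is symmetric. Summing over the $O(n)$ variables gives
$\mu(X) = O(n(n+E))$.
\qed
\end{proof}

\subsection{A quadratic time equivalence test} \label{sec:alg}

Let $\sigma_1,\dots,\sigma_n$ be the strings of a system. For integer weights
$0 \le w_i \le n$ put
$$
W = \sum_i w_i, \qquad \Phi = \sum_i w_i\,|\sigma_i| .
$$
The next lemma adapts the greedy choice of pairs from recompression
\cite{Jez,Jez2}.

\begin{lemma} \label{lem:double}
There is an absolute integer constant $d \ge 1$ with the following properties.
\begin{enumerate}[(a)]
\item Every step increases $\Phi$ by at most $dW$.
\item After a $\Run$ step one can find in linear time sets $L,R$ such that this
step, followed by a $\Pair(L,R)$ step, turns $\Phi$ into at most
$\frac34\Phi + dW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds for every $d \ge 2\kappa$. For (b), let $\Phi_1 \le \Phi +
2\kappa W$ be the value after the $\Run$ step. Two equal adjacent letters of a
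string now stand for infinite runs, since finite ones would have been merged.
Each infinite run in a string contains one of the at most $2\kappa$ pieces that
were inserted for variables. So all but at most $2\kappa+5$ positions of a
string begin a factor $ab$ consisting of two different letters.

For each such occurrence in $\sigma_i$, draw an edge of weight $w_i$ from $a$
to $b$. The total weight is at least $\Phi_1-(2\kappa+5)W$. Put the letters one
at a time into $L$ or $R$, always cutting at least half of the weight of the
edges to letters already placed. After exchanging $L$ and $R$ if necessary, at
least a quarter of the total weight goes from $L$ to $R$. The $\Pair(L,R)$ step
merges all these occurrences. So the new value is at most
$$
\Phi_1 + 2\kappa W - \tfrac14\big(\Phi_1-(2\kappa+5)W\big)
= \tfrac34\Phi_1+O(W),
$$
which proves (b).
\qed
\end{proof}
We call the two steps in (b) a {\em double step}.

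\medskip\noindent
{\em Proof of Theorem~\ref{thm:main}.}
States with empty language form one equivalence class. For the others, and for
succinct expressions, Lemma~\ref{lem:heil} lets us start from a system with
$O(n)$ strings of length at most two. We give it one root $X$ for each variable
$X$ that is to be classified. Let $n$ now denote the number of strings. List
them as $\sigma_1,\dots,\sigma_n$ in the order of the rules, with the roots
last.

There is one round for each string $\sigma_j$ that is not a root. At the start
of round $j$ the following will hold: every $\sigma_i$ with $i<j$ has
disappeared, or it is a single letter and belongs to the same shuffle rule as
$\sigma_j$. In particular, $\sigma_j$ contains no variable. Round $j$ uses the
weights
$$
w_i = 0 \quad (i<j), \qquad
w_i = \left\lceil \frac{n}{(i-j+1)^2} \right\rceil \quad (i \ge j).
$$
Thus $w_j = n$ and $W \le n + n\pi^2/6 \le 3n$. The round has three parts.
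\begin{enumerate}[(1)]
\item While $\Phi > 24dn$, perform a double step.
\item While $|\sigma_j| \ge 2$, let $a,b$ be the first two letters of
$\sigma_j$. Perform a $\Run$ step if $a=b$, and a $\Pair(\{a\},\{b\})$ step
otherwise.
\item If $\sigma_j$ is still present, it is a single letter $a$. If its rule is
$X \to a$, $X \to a^\omega$ or $X \to a^{\omegaop}$, perform a $\Run$ step. If
$\sigma_j$ is the last string of a rule $X \to [a_1,\dots,a_k]^\eta$, perform a
$\Shuf(\{a_1,\dots,a_k\})$ step.
\end{enumerate}
The step in (3) makes $X$ vanish. A string consisting of one letter keeps this
form as long as it is present. So the condition for round $j+1$ holds.

After the last round no variable is left, and the roots are finite words. Their
values are isomorphic if and only if they are equal. Every step preserves the
isomorphism relation on the roots, so sorting the roots yields the required
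equivalence relation.

\paragraph{\bf Runtime.}
By Lemma~\ref{lem:double}(b), each double step in (1) multiplies $\Phi$ by at
most $7/8$. After (1) we have $|\sigma_j| \le \Phi/n \le 24d$. Each step in (2)
shortens $\sigma_j$, so (2) and (3) together take at most $24d$ steps. By
Lemma~\ref{lem:double}(a), the round ends with $\Phi \le d'n$, where
$d' = 24d+72d^2$.

Passing from $j$ to $j+1$ multiplies each weight by at most $4$, and the first
round starts with $\Phi \le 6n$. So every round starts with $\Phi \le 4d'n$, and
part (1) takes $O(1)$ steps. Consequently there are $O(n)$ steps in all, and
$\Phi = O(n)$ throughout. The length of the system is at most $\Phi+n$, hence
always $O(n)$. Each variable vanishes only once. By Lemma~\ref{lem:time} the
total time is $O(n^2)$.
\qed

\medskip\noindent
We note an application in algebra. An {\em $\omega$-term} is built from letters
by concatenation and a formal power, which in a finite monoid denotes the
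idempotent power. Huschenbett and Kufleitner \cite[Section~5]{HK} proved that
two $\omega$-terms agree in all finite aperiodic monoids if and only if they
yield isomorphic words when the formal power of $u$ is read as
$u^\omega [u^{\omegaop}u^\omega]^\eta u^{\omegaop}$. Together with \cite{LM}
this gives a polynomial time test, see \cite{GS}. In a dag each formal power
costs only a constant number of nodes, so Theorem~\ref{thm:main} yields:

\begin{corollary}
Whether two $\omega$-terms of total size $n$ agree in all finite aperiodic
monoids can be decided in time $O(n^2)$, even if the terms are given as dags.
\end{corollary}

\subsection{Lower bounds for regular linear orders} \label{sec:lower}

\begin{theorem} \label{thm:lex}
The following problem is $\EXPTIME$-complete:

\medskip\noindent
INPUT: Two NFAs $\mcA_1$ and $\mcA_2$.

\noindent
QUESTION: $(L(\mcA_1);\le_\lex) \cong (L(\mcA_2);\le_\lex)$?

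\medskip\noindent
It remains $\EXPTIME$-hard for disjoint unions of DFAs over $\{0,1\}$, and
hence for unambiguous automata over $\{0,1\}$.
\end{theorem}
Membership was shown in \cite{LM}. The subset construction and
Theorem~\ref{thm:main} give the explicit bound $O(4^m)$ for automata with $m$
states over a fixed alphabet. For hardness we first encode acceptance by an
alternating machine as equality of two hereditarily finite sets. Then we encode
such sets by linear orders, and finally we construct the automata.

\subsubsection{Hereditarily finite sets.}

For a finite nonempty prefix-closed language $V \subseteq \Delta^*$ and
$w \in V$, define recursively
$$
h_V(w) = \{\,h_V(wa) \mid a \in \Delta,\ wa \in V\,\}.
$$
The equality $h_V(\varepsilon) = h_{V'}(\varepsilon)$ says that the unlabelled
trees $V$ and $V'$ are bisimilar. Bisimilarity of products of automata is known
to be $\EXPTIME$-hard \cite{LS,SJ}. We need a version with finite unlabelled
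trees, and prove it directly. The use of one automaton per tape cell goes back
to \cite{Koz}.

\begin{lemma} \label{lem:sets}
The following problem is $\EXPTIME$-hard:

\medskip\noindent
INPUT: Two lists of DFAs over an alphabet $\Delta$, with all states final. The
intersections $V_0$ and $V_1$ of the languages in the two lists are promised to
be finite, and a letter $\bot \in \Delta$ occurs in no word of $V_0 \cup V_1$.

\noindent
QUESTION: $h_{V_0}(\varepsilon) = h_{V_1}(\varepsilon)$?
\end{lemma}

\begin{proof}
Take an alternating machine $M$ for an $\EXPTIME$-complete language that works
in polynomial space and has no infinite computation on any input. We may assume
that each state is accepting, rejecting, universal or existential. The first two
kinds halt. For the other two kinds there are exactly two moves, a first and a
second, for each scanned symbol. Fix an input, and let $k$ be the space bound.

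Write $\langle x,y\rangle = \{\{x\},\{x,y\}\}$ for the ordered pair. For each
reachable configuration $c$ and $b \in \{0,1\}$ we define a set $g(c,b)$. If $c$
has the successors $c_1,c_2$, abbreviate $x_b = \{g(c_1,b)\}$ and
$y_b = \{g(c_2,b)\}$. Put
$$
g(c,b) = \begin{cases}
\emptyset & \text{if the state is accepting, or rejecting and } b=0,\\
\{\emptyset\} & \text{if the state is rejecting and } b=1,\\
\langle x_b,y_b\rangle & \text{if the state is universal,}\\
\{\langle x_0,y_b\rangle, \langle x_1,y_{1-b}\rangle\}
  & \text{if the state is existential.}
\end{cases}
$$
The last two lines are the gadgets of \cite{JKMT}, written for sets. In the
universal case, $g(c,0)=g(c,1)$ if and only if $x_0=x_1$ and $y_0=y_1$. In the
existential case, $g(c,0)=g(c,1)$ if and only if $x_0=x_1$ or $y_0=y_1$. By
induction, $g(c,0)=g(c,1)$ if and only if $M$ accepts from $c$.

Written out with braces, each right-hand side is a fixed finite tree that
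depends only on $b$ and the state of $c$. Its inner nodes have at most two
children, and its leaves are $\emptyset,x_0,x_1,y_0,y_1$. Let $\Delta$ consist
of $1$, $2$, $\bot$ and all triples $(i,a,a')$, where $1 \le i \le k$ and
$a,a'$ are tape symbols.

The DFA $\mcB_0$ stores a state $q$ of $M$, a head position $i$, a bit $b$, and
a node of the tree for $(q,b)$. At an inner node it reads $1$ or $2$ and moves
to the corresponding child, if there is one. At a leaf $\emptyset$ it reads
nothing. At a leaf $x_{b'}$ it can read, for each tape symbol $a$, the letter
$(i,a,a')$, where $a'$ is the symbol written by the first move for $(q,a)$. It
then updates $q$ and $i$ according to this move, sets its bit to $b'$, and goes
to the root of the new tree. Moves that leave the $k$ cells are omitted. Leaves
$y_{b'}$ are treated in the same way with the second move.

For $1 \le i \le k$, the DFA $\mcB_i$ stores the content of cell $i$. It can
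read $(i,a,a')$ only if it stores $a$, and it then stores $a'$. On all other
letters it keeps its state.

Start these automata in the initial configuration $c_0$, with bit $b$ and at the
root of the tree. Let $V_b$ be the intersection of their languages. At a leaf
$x_{b'}$ or $y_{b'}$ exactly one letter is readable by all automata, and it
performs the correct move of $M$. Since $M$ terminates, $V_b$ is finite.
Induction over this finite tree gives $h_{V_b}(\varepsilon) = g(c_0,b)$. The
automata can be written down in logarithmic space.
\qed
\end{proof}

\subsubsection{Sets as linear orders.}

We write $+$ for the concatenation of linear orders. Let $J = \one+\eta+\one$.
For a hereditarily finite set $z = \{y_1,\dots,y_r\}$ with $r \ge 0$, put
$$
U(z) = \mathbf{2} + [\,J, U(y_1),\dots,U(y_r)\,]^\eta + \mathbf{3}.
$$

\begin{lemma} \label{lem:inj}
If $U(z) \cong U(z')$, then $z=z'$.
\end{lemma}

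\begin{proof}
A shuffle has no endpoints, no two of its components are adjacent, and $J$ is
dense. Hence the maximal finite intervals of $U(z)$ with more than one point are
exactly the copies of the summands $\mathbf{2}$ and $\mathbf{3}$, from all
levels of the recursion. Call them opening and closing brackets. The
construction groups them into pairs. Pairs do not cross, and their nesting depth
is bounded. An isomorphism $f$ from $U(z)$ to $U(z')$ induces bijections on the
opening and on the closing brackets.

We show that $f$ maps each pair $(s,t)$ to a pair, by induction on the nesting
depth inside $(s,t)$. The brackets strictly between $s$ and $t$ are paired among
themselves. By induction, so are those strictly between $f(s)$ and $f(t)$.
Suppose that $f(s)$ and $f(t)$ are not partners. Then the partner of $f(s)$ lies
after $f(t)$, and the partner of $f(t)$ lies before $f(s)$. These two pairs
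cross, which is impossible.

So $f$ is a bijection on pairs, and it preserves their nesting. The pairs
directly inside the outermost pair delimit the components $U(y)$ with $y \in z$,
respectively $U(y')$ with $y' \in z'$. Hence each $U(y)$ is isomorphic to some
$U(y')$ and vice versa. Induction on the rank of $z$ gives $z=z'$.
\qed
\end{proof}

\subsubsection{$\EXPTIME$-hardness.}

Let $\mcB_0,\dots,\mcB_k$ be one of the two lists from Lemma~\ref{lem:sets},
with intersection $V$, and let $\Delta = \{a_1,\dots,a_m\}$. We add new letters
and order the alphabet as follows, where $e_{t,*}$ stands for
$e_{t,0}<\dots<e_{t,k}$:
$$
p_1 < e_{1,*} < p_2 < s_0 < a_1 < s_1 < \dots < a_m < s_m
< p_3 < e_{2,*} < p_4 < e_{3,*} < p_5 .
$$
Put
$$
I = \{s_0,\dots,s_m\}^*\Delta, \qquad D = \{s_0,s_1\}^*a_1, \qquad P = I^* .
$$
The languages $I$ and $D$ are prefix-free. Order $I$ lexicographically and label
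each word by its last letter. There are no endpoints, and between any two words
lies a set $vI$ with $v \in \{s_0,\dots,s_m\}^+$. So we obtain $\Delta^\eta$. In
the same way, $D$ has order type $\eta$.

For $x \in P$, let $\varphi(x) \in \Delta^*$ be obtained by erasing the letters
$s_j$. Define
\begin{align*}
P_i &= \{x \in P \mid \varphi(x) \notin L(\mcB_i)\},\\
L_V &= P\,\{p_1,\dots,p_5\} \;\cup\;
\bigcup_{i=0}^k P_i\,\{e_{1,i},e_{2,i},e_{3,i}\}\,D .
\end{align*}
These $k+2$ languages are pairwise disjoint. Each has a DFA that is computable in
logarithmic space. For the one with index $i$, run $\mcB_i$ with an added
rejecting sink, skip the letters $s_j$, and remember whether the last letter was
some $s_j$. Two more states recognize $D$.

\begin{lemma} \label{lem:order}
$(L_V;\le_\lex) \cong U(h_V(\varepsilon))$.
\end{lemma}

\begin{proof}
For $x \in P$, the language $\{v \mid xv \in L_V\}$ depends only on
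$w = \varphi(x)$. Let $C(w)$ be its order type. Splitting it by first letters
gives
\begin{equation} \label{eq:C}
C(w) \cong \one + E(w) + \one + [\,C(wa_1),\dots,C(wa_m)\,]^\eta
+ \one + E(w) + \one + E(w) + \one .
\end{equation}
Here the five single points are $p_1,\dots,p_5$, and $E(w)$ is a sum with one
copy of $\eta$ for each $i$ such that $w \notin L(\mcB_i)$. So $E(w)$ is empty
if $w \in V$. Otherwise $E(w) \cong \eta$, no matter how many automata reject.

Let $w \notin V$. Then no extension of $w$ belongs to $V$. We claim that no
point of $C(w)$ has an immediate successor. This is clear for points in a copy
of $D$. Every other point is one of the five single points in the decomposition
\eqref{eq:C} of $C(w)$ or of a nested copy of some $C(ww')$. The first, third
and fourth of these are directly followed by a copy of $\eta$. The second is
directly followed by a shuffle, which has no least point. The fifth is the last
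point of $C(w)$, or it ends a component of a shuffle. In the latter case the
rest of that shuffle is nonempty and has no least point. This proves the claim.
So $C(w)$ is countable and dense and has two endpoints, that is, $C(w) \cong J$.

For $w \in V$, formula \eqref{eq:C} reads
$C(w) \cong \mathbf{2} + [C(wa_1),\dots,C(wa_m)]^\eta + \mathbf{3}$. The letters
$a$ with $wa \notin V$ contribute $J$, and $\bot$ is such a letter. By induction
over the finite tree $V$, the other letters contribute $U(h_V(wa))$. Repeated
arguments do not affect a shuffle, so $C(w) \cong U(h_V(w))$.
\qed
\end{proof}

\noindent
{\em Proof of Theorem~\ref{thm:lex}.}
By Lemmas~\ref{lem:inj} and~\ref{lem:order}, the lexicographic orders on
$L_{V_0}$ and $L_{V_1}$ are isomorphic if and only if
$h_{V_0}(\varepsilon) = h_{V_1}(\varepsilon)$. So Lemma~\ref{lem:sets} gives
hardness for disjoint unions of DFAs. Finally, encode the letters by binary words
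of equal length, respecting their order. This preserves $\le_\lex$, $\le_\pref$
and disjointness, and DFAs for the encoded languages can be computed in
logarithmic space.
\qed

\section{Isomorphism problem for regular trees} \label{sec:trees}

If $\varepsilon \in L$, then $(L;\le_\pref)$ is a tree, possibly with infinite
branching. Isomorphism of these trees is $\Ptime$-complete for DFAs and
$\EXPTIME$-complete for NFAs \cite{LM}. The lower bound of \cite{LM} holds even
for finitely branching trees, but it uses ambiguous automata. With infinite
branching, ambiguity can be avoided.

\begin{theorem} \label{thm:trees}
The following problem is $\EXPTIME$-complete, even for disjoint unions of DFAs
over $\{0,1\}$:

\medskip\noindent
INPUT: Two unambiguous NFAs $\mcA_1$ and $\mcA_2$ that accept the empty word.

\noindent
QUESTION: $(L(\mcA_1);\le_\pref) \cong (L(\mcA_2);\le_\pref)$?
\end{theorem}

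\begin{proof}
Membership is the upper bound for NFAs from \cite{LM}. For hardness we keep the
notation of Section~\ref{sec:lower} and consider the disjoint union
$$
L'_V = P \cup \bigcup_{i=0}^k P_i\,e_{1,i}\,D .
$$
The subtree at $x \in P$ depends only on $w = \varphi(x)$. Call it $T(w)$. Since
$I$ and $D$ are prefix-free, its root has $\aleph_0$ child subtrees $T(wa)$ for
each $a \in \Delta$. It has $\aleph_0$ leaves as further children if
$w \notin V$, and no leaf child if $w \in V$.

Hence all $T(w)$ with $w \notin V$ are isomorphic to one tree $T_\bot$, in which
every inner node has $\aleph_0$ inner nodes and $\aleph_0$ leaves as children.
For $w \in V$ we have $T(w) \not\cong T_\bot$. The child subtrees of its root are
$T_\bot$ and the trees $T(wa)$ with $wa \in V$, each occurring $\aleph_0$ times.
By induction over the finite trees $V_0$ and $V_1$, the trees belonging to
$w_0 \in V_0$ and $w_1 \in V_1$ are isomorphic if and only if
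$h_{V_0}(w_0) = h_{V_1}(w_1)$. Now apply Lemma~\ref{lem:sets} and the binary
encoding from the proof of Theorem~\ref{thm:lex}.
\qed
\end{proof}

\section{Conclusion and open problems}

Table~\ref{tab} places the results next to those of \cite{LM}. For linear orders
and for trees alike, the jump from polynomial to exponential time already occurs
when one passes from a single DFA to a disjoint union of DFAs.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
 & Lohrey and Mathissen \cite{LM} & this paper \\ \hline
words, DFA & $\Ptime$-complete & time $O(n^2)$ \\
linear orders, NFA & $\PSPACE$-hard, in $\EXPTIME$ & $\EXPTIME$-complete \\
linear orders, unambiguous NFA & $\Ptime$-hard, in $\EXPTIME$
  & $\EXPTIME$-complete \\
trees, unambiguous NFA & $\Ptime$-hard, in $\EXPTIME$ & $\EXPTIME$-complete \\
\hline
\end{tabular}
\medskip
\caption{\label{tab} Complexity of the isomorphism problem}
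\end{table}

We have no matching lower bound for Theorem~\ref{thm:main}. A subquadratic
algorithm would in particular test equality of straight-line programs in
subquadratic time. That obstacle is absent for expressions without sharing, and
it would be interesting to know whether these can be compared in nearly linear
time. The orders in the proof of Theorem~\ref{thm:lex} depend on dense shuffles,
so the proof says nothing about NFAs that describe scattered orders. Similarly,
Theorem~\ref{thm:trees} does not cover finitely branching trees given by
unambiguous automata.

\end{document}
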